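# Exact bandwidth limit of ponderomotive squeezing in a multimode optomechanical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much squeezed light a multimode mechanical resonator can produce in a fast optical cavity, optimised over all time dependences of the drive power and detuning. At a mean total measurement rate $\bar\Gamma$, the bandwidth squeezed below $S=e^{-2r}$ is at most $\pi\bar\Gamma\tanh r/(2\ln\cosh r)$, whatever the number and frequencies of the modes. Stroboscopic pulse trains approach this value, also at depths below the thermal limit of a continuous drive with the same mean power. For deep squeezing the optimum decreases as $1/\ln(1/S)$, whereas the best constant drive decreases as $\sqrt S$. At constant power, switching only the sign of the detuning already widens the band near the thermal limit by a factor of order $\sqrt C/\ln C$, where $C$ is the quantum cooperativity.

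---

A continuous optical measurement of position drives the measured object with the amplitude noise of the light, and records the resulting motion in its phase [1]. These correlations squeeze the output field [2], as observed with atoms, microresonators and membranes [3]. Nielsen *et al.* [4] obtained such ponderomotive squeezing from many modes of one membrane, reaching $-3.6$ dB after correction for detection losses and bandwidths up to about 90 kHz. For one mode, a constant drive and a small detuning, they derived the noise floor $S\gtrsim1/(1+C)$. Later multimode experiments reached a corrected $-4.8$ dB [5] and operated with ground-state oscillators [6].

Several routes beyond the constant drive have been studied. Dissipative squeezing [7] is deep but narrowband, and two-phonon driving [8] needs an additional mechanical pump. Modulated drives and optical springs have been used to squeeze motion [9], and their output spectra have been computed [10]. Pulsed and stroboscopic protocols are also well developed [11,12]. Rates of entanglement in stationary beams are defined in Ref. [13], and intracavity variances are bounded in Ref. [14]. To our knowledge, the largest bandwidth attainable at a given depth and optical power has not been determined.

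Here we find it for the linearised, unresolved-sideband model of Ref. [4], extended to arbitrary drives. The work is theoretical and reports no measurement.

We consider $N$ mechanical modes of frequencies $\Omega_j$, coupled at rates $g_j$ to a cavity of linewidth $\kappa$. The total measurement rate and its time integral are

$$\Gamma(t)=\sum_j\Gamma_j(t)=\sum_j\frac{4g_j(t)^2}{\kappa},\qquad \mathcal A=\int_0^T\Gamma\,dt=\bar\Gamma T .$$

Fixing $\bar\Gamma$ thus fixes the mean intracavity photon number. Both $\Gamma(t)$ and the detuning $\delta(t)=2\Delta(t)/\kappa$ are arbitrary prescribed functions, and $\kappa$ exceeds all other rates. We keep the thermal decoherence rates $\gamma_j=k_BT_{\rm bath}/\hbar Q_j$ but neglect mechanical friction, which in Ref. [4] is $2\times10^{-6}\,\Gamma$. The peak cooperativity is $C=\sup_t\sum_j\Gamma_j(t)/\gamma_j$.

To compare stationary and modulated light, we count squeezed quadratures. Let $\mathcal N(S)$ be the largest dimension of a space of output quadratures in $[0,T]$ whose variances all lie below $S<1$, in units of vacuum noise. A stationary band of angular width $B$ carries $BT/\pi$ quadratures, so we define

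$$B(S)=\limsup_{T\to\infty}\frac{\pi\,\mathcal N(S)}{T}. \tag{1}$$

For a constant drive this is the total width of the squeezing dips when the best quadrature, possibly complex [15], is chosen at each frequency. A collection efficiency $\eta$ only relabels the level $S$ as $\eta S+1-\eta$.

No drive produces noise below $1/(1+C)$ (Sec. A2). Above this floor, depth and temperature enter our bounds through one parameter,

$$\lambda=2\sinh r=\frac{1-S}{\sqrt{S-(1-S)/C}}, \tag{2}$$

so that $S=e^{-2r}$ when $C=\infty$.

The benchmark is the best constant drive. To leading order in $\Gamma/\Omega_j$, no constant power and detuning exceed

$$B_0=\frac{4\Gamma}{\lambda}. \tag{3}$$

A resonant drive attains $B_0$ if $N=1$ or if thermal noise is absent (Sec. A3). The mode frequencies drop out even when the resonances overlap, which is a form of Boole's identity [16]. For deep squeezing at $C=\infty$, $B_0\simeq4\Gamma\sqrt S$.

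Our main result is that every drive, in every time window and for every initial mechanical state, obeys (Sec. A4)

$$\mathcal N(S)\le\frac{\tanh r}{2\ln\cosh r}\,\mathcal A+3N,\qquad\text{hence}\qquad B\le B_{\max}=\frac{\pi\bar\Gamma\tanh r}{2\ln\cosh r}. \tag{4}$$

The floor of Ref. [4] is the point at which this bandwidth closes. If only the mean power is restricted, Eq. (4) applies with $S=e^{-2r}$.

In that form the bound is sharp (Sec. A5). Suppose that the distinct mechanical frequencies are rationally independent, which includes $N=1$. For every $S$ and $\zeta>0$ there is a $c_0>0$ such that, whenever $\bar\Gamma,\gamma_j<c_0\Omega_1$, a pulse train achieves $B\ge(1-\zeta)B_{\max}$. The constant $c_0$ depends on $S$, $\zeta$, and the ratios of the frequencies and of the couplings. The squeezed quadratures commute, so they belong to distinct optical modes.

The ratio $\bar\Gamma/\gamma_j$ is unrestricted in this statement. It is familiar that pulses can outrun thermal noise through their peak power [11]. Here they pass the continuous-drive floor with no loss of bandwidth, and they also outperform a constant drive that has no thermal noise at all:

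$$\frac{B_{\max}}{B_0}=\frac{\pi\sinh^2r}{4\cosh r\,\ln\cosh r}\ge\frac\pi2,\qquad B_{\max}\simeq\frac{\pi\bar\Gamma}{\ln(1/S)}\quad(S\to0). \tag{5}$$

The gain comes from the optical spring. When modulated, the spring amplifies the mechanical response exponentially in $\mathcal A$, so the light needed per squeezed mode grows only logarithmically with $1/S$. Sideband pulses have a similar exponential gain [12], but they require resolved sidebands.

The logarithmic law does not need high peak power. Take one mechanical mode at constant $\Gamma\ll\Omega$. Switch the detuning between $\pm\delta_0$ at a frequency near $2\Omega$, and reverse the phase of this square wave once per squeezed mode. At any temperature, this gives (Sec. A6)

$$B=\frac{4\Gamma}{(1+\delta_0^2)\lambda_e}\,\frac{\pi\sqrt{z^2-1}}{2\operatorname{arcosh}z},\qquad z=\frac{\delta_0\lambda_e}{\pi}. \tag{6}$$

Here $\lambda_e$ is Eq. (2) with $C$ replaced by $C/(1+\delta_0^2)$, and the expression is continued analytically to $z<1$. For small $\delta_0$ it exceeds $B_0$ at every depth above the floor. Close to the floor, at $S=\sigma/C$ with fixed $\sigma>1+\delta_0^2$ and $C\to\infty$,

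$$\frac{B}{B_0}\simeq\frac{\delta_0}{(1+\delta_0^2)\sqrt{\sigma-1}}\,\frac{\sqrt C}{\ln C}. \tag{7}$$

For $\delta_0=1$ this protocol reaches a fraction $2/\pi$ of $B_{\max}$ in the same limit.

Resolving the sidebands cannot change the scaling. For any $\kappa$ and any drive, including multitone drives, we show in Sec. A7 that

$$\mathcal N(e^{-2r})\le\frac{\mathcal A}{\ln\cosh r}+2N+2. \tag{8}$$

This is larger than Eq. (4) by a factor $2\coth r$ in bandwidth. We do not know whether that factor can be removed.

The table evaluates Eqs. (3) and (4) at the measurement rate $\bar\Gamma/2\pi=96$ kHz of Ref. [4]. Entries are $B/2\pi$ in kHz, before collection losses.

| Depth | Constant drive, $C=5.2$ | Constant drive, $C=\infty$ | Optimum, $C=\infty$ |
|---|---|---|---|
| $-3$ dB | 490 | 540 | 850 |
| $-6$ dB | 170 | 260 | 410 |
| $-10$ dB | 0 | 130 | 220 |
| $-20$ dB | 0 | 39 | 91 |

The last column is a limit and not a prediction for that device, whose $\kappa/\Omega\approx7$ does not permit very short pulses. For many modes $c_0$ can be very small, and rational independence, although generic, fails for an ideal rectangular membrane. We do not claim that Eq. (4) is sharp at finite peak cooperativity. Feedback and external parametric pumps are outside the model.

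In summary, each mode squeezed to $e^{-2r}$ in a fast optomechanical cavity asymptotically costs an integrated measurement rate of at least $2\coth r\ln\cosh r$, and this cost can be approached. All mechanical modes contribute to one common budget, which a modulated drive uses more efficiently than a constant one.

### References

1. M. Aspelmeyer, T. J. Kippenberg and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).
2. C. Fabre *et al.*, Phys. Rev. A **49**, 1337 (1994); S. Mancini and P. Tombesi, *ibid.* **49**, 4055 (1994).
3. D. W. C. Brooks *et al.*, Nature **488**, 476 (2012); A. H. Safavi-Naeini *et al.*, Nature **500**, 185 (2013); T. P. Purdy *et al.*, Phys. Rev. X **3**, 031012 (2013).
4. W. H. P. Nielsen, Y. Tsaturyan, C. B. Møller, E. S. Polzik and A. Schliesser, PNAS **114**, 62 (2017); arXiv:1605.06541.
5. P. Malekzadeh, E. Zeuthen, E. Langman, A. Schliesser and E. Polzik, Optica Quantum **3**, 474 (2025).
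6. A. Pontin, Q. Deplano, F. Marino and F. Marin, arXiv:2604.26790.
7. A. Kronwald, F. Marquardt and A. A. Clerk, arXiv:1403.1315.
8. B. A. Levitan, A. Metelmann and A. A. Clerk, arXiv:1605.09275.
9. A. Mari and J. Eisert, Phys. Rev. Lett. **103**, 213603 (2009); A. A. Rakhubovsky and S. P. Vyatchanin, arXiv:1212.2941; A. Pontin *et al.*, arXiv:1309.2851.
10. E. B. Aranas, M. J. Akram, D. Malz and T. S. Monteiro, arXiv:1710.08847.
11. M. R. Vanner *et al.*, PNAS **108**, 16182 (2011); M. Brunelli, D. Malz, A. Schliesser and A. Nunnenkamp, arXiv:2003.04361.
12. S. G. Hofer, W. Wieczorek, M. Aspelmeyer and K. Hammerer, Phys. Rev. A **84**, 052327 (2011).
13. Z. J. Deng, S. J. M. Habraken and F. Marquardt, arXiv:1406.7815.
14. F. Massel, arXiv:2604.22500.
15. L. F. Buchmann *et al.*, arXiv:1602.02141.
16. G. Boole, Phil. Trans. R. Soc. **147**, 745 (1857).
17. V. I. Arnold, Funct. Anal. Appl. **19**, 251 (1985).
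18. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).
19. W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

---

# Supporting information

## Theory

The proofs use the Birman–Schwinger principle and Sturm–Morse oscillation theory [17], which turn an eigenvalue count into a rotation number [18]. The logarithm in Eq. (4) is analogous to the log-Hölder continuity of the density of states [19]. The steps specific to this work are the reduction of Sec. A2 and the exact optimisation of Secs. A4 and A5.

### A1. Langevin equations

Write $g_j=g(t)e_j$ with a fixed unit vector $e\in\mathbb R^N$, and let $\Omega=\operatorname{diag}(\Omega_j)$. With the intracavity field $Z=X+iY$, the linearised equations are

$$\dot Z=\left(i\Delta-\tfrac\kappa2\right)Z+2ig\,e^Tq+\sqrt\kappa Z_{\rm in},\qquad \dot q=\Omega p,\qquad \dot p=-\Omega q+2gXe+\xi,$$

and $Z_{\rm out}=Z_{\rm in}-\sqrt\kappa Z$. The symmetrised correlators are $\frac12\delta(t-t')$ for $X_{\rm in}$ and $Y_{\rm in}$, and $2\gamma_j\delta(t-t')$ for $\xi_j$. These noises are independent of each other and of the initial state. The mean radiation pressure shifts only mean values, and $\Delta$ includes this shift. All drives are piecewise continuous.

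Put $\alpha=2\arctan\delta$. For a fast cavity,

$$Z=\frac2\kappa\cos\frac\alpha2\;e^{i\alpha/2}\left(2ig\,e^Tq+\sqrt\kappa Z_{\rm in}\right).$$

We redefine $Z_{\rm in}\to e^{i\alpha/2}Z_{\rm in}$ and $Z_{\rm out}\to-e^{-i\alpha/2}Z_{\rm out}$. These phase rotations change neither the vacuum nor $\mathcal N$. The result is

$$Lq=2\sqrt{\Gamma_e}\,X_{\rm in}\,e+\xi,\qquad X_{\rm out}=X_{\rm in},\qquad Y_{\rm out}=Y_{\rm in}+2\sqrt{\Gamma_e}\,e^Tq, \tag{A1}$$

where

$$L=\Omega^{-1}\partial_t^2+\Omega+k\,ee^T,\qquad k=\Gamma\sin\alpha,\qquad \Gamma_e=\tfrac12\Gamma(1+\cos\alpha)=\frac{\Gamma}{1+\delta^2}.$$

### A2. Squeezed modes: general solution

**Output variance.** Consider $O=\int_0^T(uX_{\rm out}+vY_{\rm out})\,dt$ with real $u,v\in L^2$. Define $\mathcal Ty=2\sqrt{\Gamma_e}\,e^Ty$. Let $y$ solve $Ly=\mathcal T^Tv$ with $y(T)=\dot y(T)=0$, and put $w=\mathcal Ty$. Integrating by parts twice gives

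$$O=\int_0^T\left[(u+w)X_{\rm in}+vY_{\rm in}+y^T\xi\right]dt+y(0)^Tp(0)-\dot y(0)^T\Omega^{-1}q(0).$$

In vacuum, $2\operatorname{Var}O=\|u\|^2+\|v\|^2$. The variance therefore lies below the level $S$ exactly when the form $\mathcal Q=2\operatorname{Var}O-S(\|u\|^2+\|v\|^2)$ is negative. Completing the square,

$$\mathcal Q=(1-S)\Big\|u+\frac{w}{1-S}\Big\|^2+(1-S)\|v\|^2-\frac{S}{1-S}\|w\|^2+4\sum_j\gamma_j\|y_j\|^2+\mathcal Q_0. \tag{A2}$$

The initial-state term $\mathcal Q_0\ge0$ vanishes when $y(0)=\dot y(0)=0$. We call such $v$ *closed*.

The Cauchy–Schwarz inequality and $\Gamma_e\le\Gamma$ give

$$\|w\|^2\le4C\sum_j\gamma_j\|y_j\|^2. \tag{A3}$$

Hence $\mathcal Q\ge0$ whenever $S\le1/(1+C)$. For larger $S$, $\mathcal Q<0$ requires

$$\|w\|>\lambda\|v\|, \tag{A4}$$

with $\lambda$ given by Eq. (2). Conversely, suppose that $v$ is closed and $u=-w/(1-S)$. Then (A4) implies $\mathcal Q<0$ if thermal noise is absent, or if (A3) is an equality.

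**Reduction to an eigenvalue count.** Let $L_D$ be $L$ with the conditions $y(0)=y(T)=0$. It is invertible except at isolated values of $T$. Since $\mathcal N$ is nondecreasing in $T$, we may avoid these values by an arbitrarily small extension of the window. The operator $K=\mathcal TL_D^{-1}\mathcal T^T$ is compact and symmetric. Let $n_K$ count its eigenvalues with $|\mu|>\lambda$.

We have $w=Kv$ whenever $y(0)=0$, which imposes $N$ linear conditions on $v$. Moreover, the map $(u,v)\mapsto v$ is injective on any subspace where $\mathcal Q<0$. The min–max principle therefore gives

$$\mathcal N\le n_K+N.$$

In the other direction, closure imposes $2N$ conditions. So (A4) holds on a space of closed $v$ of dimension at least $n_K-2N$. The corresponding observables commute, because their commutators are proportional to $\langle Kv,v'\rangle-\langle v,Kv'\rangle=0$.

The kernel of $L_D+E\,\mathcal T^T\mathcal T$ is mapped by $\mathcal T$ bijectively onto the eigenspace of $K$ with $\mu=-1/E$. The eigenvalues of this operator are nondecreasing in $E$. They cross zero strictly, since $\mathcal Ty\ne0$ on the kernel.

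At $E=\pm1/\lambda$, the operator is $L_D$ with $k$ replaced by

$$k_\pm=k\pm\beta,\qquad\beta=4\Gamma_e/\lambda.$$

Let $I_\pm$ be its number of positive eigenvalues. Any kernel has dimension at most $N$, so

$$I_+-I_--N\le n_K\le I_+-I_-. \tag{A5}$$

**Rotation angles.** For each sign, take the $N\times N$ matrix solution of

$$\dot q=\Omega p,\qquad\dot p=-(\Omega+k_\pm ee^T)q,\qquad q(0)=0,\quad p(0)=1.$$

The Morse index theorem [17] states that $I_\pm=\sum_{0<t<T}\dim\ker q(t)$. The matrix $U_\pm=(p+iq)(p-iq)^{-1}$ is unitary, and differentiation gives

$$\dot U_\pm=2iH_\pm U_\pm,\qquad H_\pm=\tfrac12\left(\Omega+U_\pm\Omega U_\pm^\dagger\right)+\tfrac14k_\pm(U_\pm-1)ee^T(U_\pm^\dagger-1). \tag{A6}$$

The eigenvalue 1 of $U_\pm$ has multiplicity $\dim\ker q$. It is always crossed anticlockwise, since on its eigenspace the quadratic form of $H_\pm$ equals that of $\Omega$. The continuous phase $\Theta_\pm=\frac12\arg\det U_\pm$, starting from zero, therefore satisfies $\Theta_\pm/\pi-N\le I_\pm\le\Theta_\pm/\pi$.

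Put $\Theta=\Theta_+(T)-\Theta_-(T)$. Combining the estimates above gives two statements:

$$\mathcal N\le\Theta/\pi+2N, \tag{A7}$$

$$\text{(A4) holds on a space of closed }v\text{ of dimension at least }\Theta/\pi-4N. \tag{A8}$$

### A3. Constant drive

For constant $k$, $\Omega^{1/2}L\,\Omega^{1/2}=\partial_t^2+M(k)$, where $M(k)=\Omega^2+k\,\Omega^{1/2}ee^T\Omega^{1/2}$. Assume that

$$x=(1+4/\lambda)\sum_j\Gamma_j/\Omega_j<1.$$

Then $(1-x)\Omega^2\le M(k')\le(1+x)\Omega^2$ for all $k'\in[k_-,k_+]$. Diagonalising $M$ gives $I_\pm=(T/\pi)\operatorname{tr}\sqrt{M(k_\pm)}+O(N)$. Also,

$$\frac{d}{dk'}\operatorname{tr}\sqrt M=\tfrac12\,e^T\Omega^{1/2}M^{-1/2}\Omega^{1/2}e.$$

By operator monotonicity of the square root, this derivative lies between $\frac12(1+x)^{-1/2}$ and $\frac12(1-x)^{-1/2}$. Integrating over an interval of length $2\beta$ and using (A5), we obtain

$$B\le\frac{4\Gamma}{\lambda\sqrt{1-x}}.$$

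For $\delta=0$, the converse to (A4) applies if $N=1$ or if thermal noise is absent. It gives $B\ge4\Gamma/(\lambda\sqrt{1+x})$. This proves Eq. (3).

### A4. Squeezing bound

**Speed of the relative phase.** The unitary $R=U_+U_-^\dagger$ obeys $\dot R=2i(H_+R-RH_-)$. Let $x_l$ be its orthonormal eigenvectors, with eigenvalues $e^{2iD_l}$, and define

$$h_l=\langle x_l,(H_+-H_-)x_l\rangle,\qquad a_l=e^Tx_l,\qquad b_l=e^TU_+^\dagger x_l.$$

Since $U_-^\dagger x_l=e^{2iD_l}U_+^\dagger x_l$, all terms containing $\Omega$ cancel in $h_l$. This is why the mechanical spectrum plays no role. What remains is

$$\begin{aligned}h_l&=\tfrac14k_+|b_l-a_l|^2-\tfrac14k_-|e^{2iD_l}b_l-a_l|^2\\&=\tfrac12\beta\left(|a_l|^2+|b_l|^2\right)-\tfrac12\operatorname{Re}\left[(k_+-k_-e^{2iD_l})\,b_l\bar a_l\right]\\&\le\rho_l\left(\beta+\sqrt{\beta^2\cos^2D_l+k^2\sin^2D_l}\right).\end{aligned} \tag{A9}$$

The weights $\rho_l=\frac12(|a_l|^2+|b_l|^2)$ sum to one, because $e$ is a unit vector.

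**Optimal detuning.** Put $\varepsilon=2/\lambda=1/\sinh r$, $m=1+\cos\alpha$, $s=|\sin D|$ and $c=|\cos D|$. The last bracket in (A9) equals $\Gamma f(m)$, where

$$f(m)=\varepsilon m+\sqrt{\varepsilon^2c^2m^2+s^2m(2-m)}.$$

Let $V(D)=\max_{0\le m\le2}f(m)$. This function is even and $\pi$-periodic, so we take $0\le D\le\pi/2$.

The square root is a geometric mean of two nonnegative affine functions of $m$, so $f$ is concave. Its maximum is at $m=2$ exactly when $f'(2)\ge0$, that is, when $c\ge1/(1+2\varepsilon^2)$. This condition reads $D\le D_0$, where $\tan(D_0/2)=1/\cosh r$.

For $D>D_0$ the maximum is interior. There the quadratic

$$(V-\varepsilon m)^2-\varepsilon^2c^2m^2-s^2m(2-m)=s^2m^2\coth^2r-2(\varepsilon V+s^2)m+V^2$$

has a double root. This requires $\varepsilon V+s^2=sV\coth r$, and the root is $m=V/(s\coth r)$. Therefore

$$\frac1{V(D)}=\begin{cases}\dfrac{\sinh r}{2(1+\cos D)},&0\le D\le D_0,\\[2ex]\dfrac{\coth r}{\sin D}-\dfrac1{\sinh r\,\sin^2D},&D_0\le D\le\pi/2.\end{cases} \tag{A10}$$

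In particular, $V$ is Lipschitz and $V\ge2\varepsilon$. The first branch integrates to $\frac12\tanh r$, and the second to $\coth r\ln\cosh r-\frac12\tanh r$. Thus

$$\tau\equiv\int_0^\pi\frac{dD}{V(D)}=2\coth r\,\ln\cosh r. \tag{A11}$$

**Integration.** Write $\Phi(D)=\int_0^DdD'/V(D')=\tau D/\pi+\varphi(D)$. The function $\varphi$ is $C^1$ and $\pi$-periodic, with $|\varphi|\le\tau$. Define

$$F(t)=\frac\tau\pi(\Theta_+-\Theta_-)+\sum_l\varphi(D_l).$$

Equation (A6) gives $\dot\Theta_+-\dot\Theta_-=\sum_lh_l$. Furthermore,

$$\frac d{dt}\sum_l\varphi(D_l)=\sum_l\varphi'(D_l)\,h_l.$$

For $\varphi=e^{2inD}$ this follows by differentiating $\operatorname{tr}R^n$. Its integrated form extends to all $C^1$ functions by trigonometric approximation, so eigenvalue crossings cause no difficulty.

Using (A9),

$$\dot F=\sum_l\frac{h_l}{V(D_l)}\le\Gamma\sum_l\rho_l=\Gamma.$$

As $F(0)=0$, we obtain $\Theta/\pi\le\mathcal A/\tau+N$. Together with (A7), this proves Eq. (4).

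The function $\tau=-\ln(1-\tanh^2r)/\tanh r$ increases with $r$, so the bound for $C=\infty$ holds at every temperature. The inequality in Eq. (5) is equivalent to $\tau\le\sinh r$. That follows from $-\ln\nu\le(1-\nu)/\sqrt\nu$ with $\nu=\cosh^{-2}r$.

### A5. Pulse trains that approach the bound

In this section $\lambda=(1-S)/\sqrt S$.

**One mode.** For $N=1$, write $U_\pm=e^{2i\theta_\pm}$, so that $\dot\theta_\pm=\Omega+k_\pm\sin^2\theta_\pm$. With $D=\theta_+-\theta_-$ and $\psi=\theta_++\theta_-$,

$$\dot D=\beta(1-\cos\psi\cos D)+k\sin\psi\sin D. \tag{A12}$$

The maximum of the right-hand side over $\psi$ is $\Gamma f(m)$. Its maximum over both $\psi$ and $\alpha$ is therefore $\Gamma V(D)$.

In the dark, $D$ is constant and $\psi$ advances at the rate $2\Omega$. We construct the train in advance by repeating two steps:

1. Wait, for at most half a mechanical period, until $\psi$ takes its maximising value.
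2. Apply an instantaneous pulse of area $\int\Gamma\,dt=h$ at the maximising detuning.

Each pulse raises $D$ by $hV(D)+O(h^2)$, and hence raises $\Phi(D)$ by $h+O(h^2)$, uniformly in $D$. After a total area $\mathcal A$,

$$\Theta/\pi=D/\pi\ge[1-O(h)]\,\mathcal A/\tau-1.$$

We choose $h$ small and then $\mathcal A$ large, so that

$$\Theta/\pi-4N>(1-\zeta)\mathcal A/\tau, \tag{A13}$$

where $N$ is the number of modes to be treated next.

**Many modes.** Keep the same finite list of pulse areas and detunings. During a dark interval of length $t$, $\Theta_+-\Theta_-$ is constant and $U_\pm\to e^{i\Omega t}U_\pm e^{i\Omega t}$. The final $\Theta$ is thus a continuous function of the phases $\Omega_jt$ modulo $2\pi$ accumulated in the dark intervals.

Suppose that, in each interval, all these phases equal the phase of the single-mode design. Then the direction $e$ evolves as a single mode with the total rate $\Gamma$. On its orthogonal complement $U_+=U_-$, so $\Theta$ takes its single-mode value.

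By Kronecker's theorem, rational independence lets us approximate these phases arbitrarily well through the choice of waiting times. The strict inequality (A13) then persists. By continuity of the solutions of (A6), it also persists for sufficiently short pulses of finite duration.

**Thermal noise and repetition.** We now have a train of finite duration $T_0$. By (A8) and (A13), $\mathcal Q$ is negative definite at $\gamma_j=0$ on a finite-dimensional space of closed modes, of dimension greater than $(1-\zeta)\mathcal A/\tau$. By (A2), it remains negative definite for all $\gamma_j$ below some $\gamma_0>0$.

Closed modes involve only the noise that enters during their own train. Their numbers therefore add when the train is repeated. Repetition with period $\mathcal A/\bar\Gamma\ge T_0$ gives $B\ge(1-\zeta)\pi\bar\Gamma/\tau$. Under a common rescaling of the frequencies, both $\gamma_0$ and $\mathcal A/T_0$ scale as $\Omega_1$, which defines $c_0$.

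Closed modes are also independent of the mechanical state at the start of a train. The resonator may thus be recooled between trains to keep its amplitude in the linear regime.

### A6. Detuning modulation at constant power

Let $N=1$, let $\Gamma$ be constant, and let $|\delta|=\delta_0$. Then $\Gamma_e$ is constant, and (A3) is an equality with $C$ replaced by $\Gamma_e/\gamma$. Statements (A7) and (A8) both apply with $\lambda_e$, so $B$ is the long-time average of $\dot D$.

We compute the waveform in advance by integrating the equations for $\theta_\pm$ with

$$\delta=\delta_0\operatorname{sgn}(\sin\psi\sin D).$$

For large $\Omega$, both $\psi$ and $D$ increase strictly, so the switching times are isolated. Since $k=2\delta\Gamma_e$, Eq. (A12) becomes

$$\dot D=\beta(1-\cos\psi\cos D)+2\delta_0\Gamma_e|\sin\psi\sin D|,\qquad\dot\psi=2\Omega+O(\Gamma).$$

Over one period of $\psi$, $D$ increases by $(\pi/\Omega)\,\beta(1+z|\sin D|)+O(\Gamma^2/\Omega^2)$, where $z=\delta_0\lambda_e/\pi$. The error constants depend only on $\lambda_e$ and $\delta_0$. Up to a relative error $O(\Gamma/\Omega)$, the time needed for $D$ to advance by $\pi$ is then

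$$\frac1\beta\int_0^\pi\frac{dD}{1+z\sin D}=\frac{2\operatorname{arcosh}z}{\beta\sqrt{z^2-1}}.$$

This proves Eq. (6) in the limit $\Gamma/\Omega\to0$.

For small $\delta_0$, it gives $B/B_0=1+2\delta_0\lambda/\pi^2+O(\delta_0^2)$. For $S=\sigma/C$ and $C\to\infty$, we have $\lambda_e^2\simeq C/(\sigma-1-\delta_0^2)$, and therefore

$$B\simeq\frac{4\delta_0\Gamma}{(1+\delta_0^2)\ln C},\qquad B_0\simeq4\Gamma\sqrt{\frac{\sigma-1}C},\qquad B_{\max}\simeq\frac{\pi\Gamma}{\ln C}.$$

These expressions give Eq. (7) and the fraction $2/\pi$.

### A7. Arbitrary sideband resolution

We now retain the cavity mode $a$. With $b=\sum_je_jb_j$ and a complex coupling $g(t)$, the Hamiltonian is

$$\hat H=-\Delta(t)\,a^\dagger a+\sum_j\Omega_jb_j^\dagger b_j-(ga^\dagger+\bar ga)(b+b^\dagger),\qquad\Gamma=4|g|^2/\kappa.$$

Thermal forces only add variance, so we omit them. First let the cavity and the mechanics start in vacuum.

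Conditioned on no photon leaving the cavity, the unnormalised state $|\chi\rangle$ evolves under $\hat H-i\kappa a^\dagger a/2$. It retains the Gaussian form

$$|\chi\rangle=\chi_0\exp\Big(\tfrac12\sum_{\mu,\nu}G_{\mu\nu}d_\mu^\dagger d_\nu^\dagger\Big)|0\rangle,$$

where $d=(a,b_1,\dots,b_N)$ and $G$ is symmetric with $\|G\|<1$. The probability that the output is vacuum is $P_0=\langle\chi|\chi\rangle$. Put $J=-\ln P_0$ and $G_{ab}=\sum_je_jG_{ab_j}$. Then

$$J=\kappa\int_0^T\left[GG^\dagger(1-GG^\dagger)^{-1}\right]_{aa}dt\ge\kappa\int_0^T|G_{ab}|^2dt.$$

On the other hand, $P_0\ge|\chi_0|^2$ and $\dot\chi_0=i\bar gG_{ab}\chi_0$. By the Cauchy–Schwarz inequality,

$$J\le2\int_0^T|g||G_{ab}|\,dt\le\sqrt{\mathcal AJ}.$$

Hence $P_0\ge e^{-\mathcal A}$.

Suppose that an $n$-dimensional space of quadratures has variance below $e^{-2r}$. Choose finitely many output modes containing this space, and let $\Sigma$ be their covariance matrix in vacuum units. Their vacuum probability is $\det[(\Sigma+1)/2]^{-1/2}$, and it is at least $P_0$.

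The uncertainty principle implies $\Sigma\ge\mathbb J^T\Sigma^{-1}\mathbb J$, where $\mathbb J$ is the symplectic matrix. So the $l$-th smallest and $l$-th largest eigenvalues of $\Sigma$ have product at least one. Each such pair contributes a factor of at least 1 to the determinant, and at least $\cosh^2r$ if $l\le n$. Thus

$$e^{-\mathcal A}\le P_0\le(\cosh r)^{-n}.$$

Any other initial state leaves the variances unchanged on a subspace of codimension at most $2N+2$. This proves Eq. (8).

## Numerical parameters

The table in the main text is a direct evaluation of Eqs. (2)–(4) for the $(3,2)$ mode of Ref. [4].

| Quantity | Symbol | Value |
|---|---|---|
| Measurement rate | $\Gamma/2\pi$ | 96 kHz |
| Mechanical frequency | $\Omega/2\pi$ | 1928 kHz |
| Mechanical damping | $\Gamma_{\rm m}/2\pi$ | 170 mHz |
| Cavity linewidth | $\kappa/2\pi$ | 14 MHz |
| Bath temperature | $T_{\rm bath}$ | 10 K |
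| Decoherence rate (derived) | $\gamma/2\pi$ | 18.4 kHz |
| Cooperativity (derived) | $C$ | 5.2 |
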